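\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\gw}{\omega}
\newcommand{\N}{\nabla}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Non-K\"ahler Calabi-Yau threefolds with constant potential]{Non-K\"ahler Calabi-Yau threefolds with constant soliton potential are Bismut-flat}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
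We prove that a compact non-K\"ahler Bismut-Hermitian-Einstein threefold with constant soliton potential, or equivalently with Gauduchon metric, is Bismut-flat. This removes the hypothesis $h^{1,1}_{\rm BC}=2$ from a rigidity theorem of Apostolov, Barbaro, Lee and Streets. Compactness can also be weakened to completeness. The proof extends Sekigawa's integral formula from one harmonic $2$-form of constant length to a pair of harmonic $2$-forms whose squared lengths have constant sum.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g,J)$ be a connected Hermitian manifold with K\"ahler form $\gw$ and Lee form $\theta$. Its Bismut connection is the Hermitian connection with torsion three-form $H=-d^c\gw$. The metric is called \emph{Bismut-Hermitian-Einstein} (BHE) if $dH=0$ and the Ricci form of this connection vanishes. These metrics play the role of Calabi-Yau metrics in pluriclosed geometry. By Garcia-Fernandez, Jordan and Streets \cite{JFS}, a compact BHE manifold carries a function $f$, the \emph{soliton potential}, such that
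\begin{equation}\label{e:soliton}
\Rc-\tfrac14H^2+\N^2f=0,\qquad d^*H+i_{\N f}H=0.
\end{equation}
Whether or not $M$ is compact, one calls it \emph{generalized Einstein} if \eqref{e:soliton} holds with $f$ constant, that is, if the Bismut Ricci tensor vanishes.

Gauduchon and Ivanov \cite{GI} proved that compact non-K\"ahler BHE surfaces are Bismut-flat. For compact non-K\"ahler BHE threefolds, Apostolov, Barbaro, Lee and Streets \cite[Theorem 1.1]{ABLS} found a canonical foliation of rank two with a transverse K\"ahler metric. They showed that $f$ is constant exactly when this metric has constant scalar curvature, and that $h^{1,1}_{\rm BC}(M)\geq2$. They deduced that $M$ is Bismut-flat if $f$ is constant \emph{and} $h^{1,1}_{\rm BC}(M)=2$ \cite[Corollary 1.2]{ABLS}. Apostolov, Lahdili and Lee \cite{ALL} proved that the first hypothesis can be replaced by regularity of the foliation, and gave examples showing that it cannot be dropped. The second hypothesis is not a consequence of the BHE equations, since Apostolov, Lahdili, Lee and Rochon \cite{ALLR} have constructed examples with $h^{1,1}_{\rm BC}=6,8,10$. The case of constant potential and $h^{1,1}_{\rm BC}>2$ appears to have remained open. We show that no topological hypothesis is needed, and that completeness suffices.

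\begin{thm}\label{t:main}
Let $(M^6,g,J)$ be a complete BHE manifold which is not K\"ahler. Then $M$ is generalized Einstein if and only if it is Bismut-flat. If $M$ is compact, the following are therefore equivalent:
\begin{enumerate}
\item the soliton potential is constant;
\item $\gw$ is Gauduchon;
\item the transverse K\"ahler metric has constant scalar curvature;
\item $M$ is a quotient of $\SU(2)\times\mathbb R\times\mathbb C$ or of $\SU(2)\times\SU(2)$, with a bi-invariant metric and a compatible left-invariant complex structure.
\end{enumerate}
\end{thm}

The equivalence of the first three conditions is \cite[Theorem 1.1(2)]{ABLS}. The new assertion in the compact case is that they imply the fourth. This gives further characterizations of the flat geometries.

\begin{cor}\label{c:main}
Let $(M^6,g,J)$ be a compact BHE manifold which is not K\"ahler.
\begin{enumerate}
\item If $H$ is harmonic, or if one of $|H|$, $|\theta|$ and the Riemannian scalar curvature is constant, then $M$ is Bismut-flat. This applies in particular if $g$ is locally homogeneous.
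\item If $h^{1,1}_{\rm BC}(M)>2$, then the soliton potential is not constant.
\end{enumerate}
\end{cor}

\begin{rmk}\
\begin{enumerate}
\item Earlier rigidity theorems assume that the torsion is Bismut-parallel \cite{BFG}, that the Bismut curvature has extra symmetries \cite{IS}, or that the Lee form is harmonic or the transverse metric is Einstein \cite[Corollary 1.2]{ABLS}.
\item The generalized Einstein hypothesis is necessary. Non-flat compact BHE threefolds are given in \cite{ALL,ALLR}, and complete noncompact ones in \cite{BCFM,PR2}.
\item The BHE structure is necessary too. The products of a circle with the five-manifolds of Podest\`a and Raffero \cite{PR1} are compact and generalized Einstein, and their connections with torsion are not flat.
\item The proof also classifies complete K\"ahler surfaces with constant positive scalar curvature which solve the reduced equation, see Corollary \ref{c:surface}.
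\end{enumerate}
\end{rmk}

We outline the proof. When $f$ is constant, the reduction of \cite{ABLS} provides two transverse harmonic primitive $(1,1)$-forms $x,y$ with $|x|^2+|y|^2=1$, where $x$ is the primitive part of the Ricci form. In \cite{ABLS} the hypothesis $h^{1,1}_{\rm BC}=2$ makes $x$ and $y$ proportional. They then define an almost K\"ahler structure, to which the integral formula of Apostolov, Dr\u aghici and Moroianu \cite{ADM}, an extension of Sekigawa's \cite{Sek}, applies. In general $x$ and $y$ can be independent and of variable length, so this structure is not available. Our strategy is still that of Sekigawa: we look for a transverse three-form $\Psi$ such that $d\Psi$ has a sign. The sum of the three-forms which underlie his formula for $x$ and for $y$ must be corrected by a term cubic in $\N x,\N y$ and by a term of lower order. We show in Proposition \ref{p:key} that after these corrections $d\Psi$ controls the whole Bismut curvature pointwise. Stokes' theorem then settles the compact case. In the complete case we use a cutoff function, which is possible because $|\Psi|^{4/3}$ is bounded by a multiple of $d\Psi$.

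\section{Dimension reduction}

In this section we recall the reduction of \cite{ABLS} and put the first derivatives of the reduced data in a normal form. We use $R(X,Y)=[\N_X,\N_Y]-\N_{[X,Y]}$, $\Rm(X,Y,Z,W)=\IP{R(X,Y)Z,W}$ and $\Delta=-\N^*\N$.

\subsection{The transverse K\"ahler structure}

\begin{prop}[{\cite[Propositions 2.6, 2.18, Lemmas 2.4, 2.7, 2.9, 2.13]{ABLS}}]\label{p:red}
Let $(M^6,g,J)$ be a non-K\"ahler BHE manifold. Assume that $M$ is compact with soliton potential $f$, or that $M$ is generalized Einstein and $f=0$. After scaling $g$, the fields $V=\theta^\sharp-\N f$ and $JV$ are commuting holomorphic Killing fields of unit length. Let $\eta,J\eta$ be the dual one-forms, and write $g=\eta^2+(J\eta)^2+g^T$. Then $f$, $g^T$, $\alpha:=d\eta$ and $\rho:=-dJ\eta$ are basic for the foliation spanned by $V,JV$, and the following hold.
\begin{enumerate}
\item The transverse metric $g_K=e^{-f}g^T$ is K\"ahler, with scalar curvature $2e^f$ and Ricci form $\rho$. The form $\alpha$ is primitive of type $(1,1)$, and
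\begin{equation}\label{e:box}
dd^ce^f\wedge\gw_K=\rho\wedge\rho+\alpha\wedge\alpha .
\end{equation}
\item $H=H^T+\alpha\wedge\eta-\rho\wedge J\eta$, with $H^T$ basic.
\item If $f=0$, the only components of the Bismut curvature which can be nonzero are, up to sign,
\[
\Rm^{g^T}+\rho\otimes\rho+\alpha\otimes\alpha,\qquad \N^{g^T}\rho,\qquad \N^{g^T}\alpha,\qquad[\alpha,\rho],
\]
where the last expression is the commutator of skew-symmetric endomorphisms.
\end{enumerate}
\end{prop}

Compactness is used in \cite{ABLS} to produce $f$, to show that it is basic, and to show that $V\neq0$. The remaining arguments are local. In the generalized Einstein case the first two points are trivial. The field $V=\theta^\sharp$ is then Bismut-parallel \cite[Proposition 2.5]{ABLS}, and it is nonzero because every pluriclosed metric satisfies $|\theta|^2+d^*\theta=\frac16|H|^2$.

\subsection{Primitive forms}\label{s:prim}

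From here through \S\ref{s:est}, we work on a K\"ahler surface $(N,h,J)$, not necessarily complete, with K\"ahler form $\gw_0$ and Ricci form $\rho$. We assume that $\alpha$ is a closed primitive real $(1,1)$-form and that
\begin{equation}\label{e:surface}
{\rm Scal}(h)=4,\qquad \rho\wedge\rho+\alpha\wedge\alpha=0.
\end{equation}
When $f=0$, a local leaf space with $h=\frac12g^T$ is such a surface.

We identify vectors with one-forms. We give $N$ the orientation \emph{opposite} to the complex one, and identify four-forms with functions using $\vol=-\frac12\gw_0^2$. The bundle $E$ of real primitive $(1,1)$-forms is then the bundle of self-dual forms. We normalize its metric by $\psi\wedge\psi'=2\IP{\psi,\psi'}$. An orthonormal basis of $E$ has the form $\gw_i=h(I_i\cdot,\cdot)$, $i=1,2,3$, for anticommuting orthogonal complex structures $I_i$. We orient $E$ by requiring $I_1I_2=I_3$. Its cross product $\times$ is then half the commutator of endomorphisms. For one-forms $\xi,\xi'$ we have
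\begin{equation}\label{e:wedge}
\gw_i\wedge\xi\wedge\xi'=\IP{I_i\xi,\xi'},\qquad \gw_i\wedge\gw_j=2\delta_{ij},\qquad \gw_i\wedge\gw_0=0,\qquad\gw_0\wedge\gw_0=-2.
\end{equation}

Put $x=\rho-\gw_0$ and $y=\alpha$. These are closed, hence harmonic, sections of $E$, and \eqref{e:surface} says that
\begin{equation}\label{e:unit}
|x|^2+|y|^2=1.
\end{equation}
Let $A$ be the block of the curvature operator which maps $E$ to $E$. Thus $A=W^++\frac13$ and $\tr A=1$. Define
\[
P=x\otimes x+y\otimes y,\qquad B=A-P,\qquad z=x\times y,\qquad n=\tfrac12\big(|\N x|^2+|\N y|^2\big).
\]
Note that $B$ is symmetric and trace-free.

\begin{lemma}\label{l:basic}
The following identities hold.
\begin{enumerate}
\item $-2\Rm^h=\rho\otimes\rho+\alpha\otimes\alpha+\sum B_{ij}\,\gw_i\otimes\gw_j$.
\item The curvature of $E$ is $\psi\mapsto\Omega\times\psi$, where the $E$-valued two-form $\Omega$ has components $\Omega_i=-\sum_jA_{ij}\gw_j-x_i\gw_0$.
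\item $\Delta x=2(1-A)x$ and $\Delta y=2(1-A)y$.
\item $\IP{B,P}=n+2|z|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curvature operator is symmetric, annihilates forms of type $(2,0)+(0,2)$, and sends $\gw_0$ to $\rho=\gw_0+x$. Hence
\[
-2\Rm^h=\gw_0\otimes\gw_0+\gw_0\otimes x+x\otimes\gw_0+\sum A_{ij}\,\gw_i\otimes\gw_j,
\]
which is (1). Item (2) follows because the curvature acts on $E$ by commutators. Item (3) is the Weitzenb\"ock formula $\N^*\N\psi=2W^+\psi-\frac13{\rm Scal}\,\psi$ for harmonic self-dual forms. Applying $\Delta$ to \eqref{e:unit} now gives $\IP{A,P}=1+n$. Since $|P|^2=1-2|z|^2$, we obtain (4).
\end{proof}

\subsection{An adapted frame}\label{s:frame}

Fix a point of $N$. Rotate $(x,y)$ by a constant angle to obtain a pair $(x',y')$ of harmonic forms which are orthogonal at this point, with $|x'|\geq|y'|$ there. This does not change $P$, $z$ or $n$. In a suitable oriented orthonormal basis of $E$ at the point,
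\[
x'=c\,\gw_1,\qquad y'=s\,\gw_2,\qquad x=c\cos\phi\,\gw_1-s\sin\phi\,\gw_2,
\]
where $c\geq s\geq0$ and $c^2+s^2=1$. We write
\[
S=2cs,\qquad C=c^2-s^2,\qquad u=S^2=1-C^2\in[0,1].
\]
Then $P=\diag(c^2,s^2,0)$ and $z=\frac12S\gw_3$, so Lemma \ref{l:basic}(4) reads
\begin{equation}\label{e:b}
b:=c^2B_{11}+s^2B_{22}=n+\tfrac12u .
\end{equation}

\begin{lemma}\label{l:frame}
Write $\N x'=\sum\xi_i\otimes\gw_i$ and $\N y'=\sum\zeta_i\otimes\gw_i$ at the chosen point. There are vectors $t,v,w$ such that
\[
\begin{aligned}
\xi_1&=-sT,&\xi_2&=I_3(cZ-sU),&\xi_3&=I_2X,\\
\zeta_1&=I_3(sZ+cU),\quad&\zeta_2&=cT,&\zeta_3&=I_1Y,
\end{aligned}
\]
where
\[
T=2t,\quad Z=v+St,\quad U=w+Ct,\quad X=cv-sw-st,\quad Y=sv+cw-ct.
\]
Moreover $n=3|t|^2+|v|^2+|w|^2$.
\end{lemma}

\begin{proof}
The derivative of \eqref{e:unit} and the equations $d^*x'=d^*y'=0$ give
\begin{equation}\label{e:constraints}
c\xi_1+s\zeta_2=0,\qquad \sum I_i\xi_i=0,\qquad\sum I_i\zeta_i=0.
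\end{equation}
By the first equation, the formulas for $\xi_i,\zeta_i$ define unique vectors $T,Z,U,X,Y$. The other two equations become $X=cZ-sU-sT$ and $Y=sZ+cU-cT$. Define $t,v,w$ by the stated formulas for $T,Z,U$. Those for $X,Y$ follow from $cS-sC=s$ and $sS+cC=c$. Finally, expand $2n=|T|^2+|Z|^2+|U|^2+|X|^2+|Y|^2$.
\end{proof}

Quadratic expressions in $t,v,w$ will be abbreviated as
\begin{align*}
[p_1,p_2,p_3;q_1,q_2,q_3]&=p_1|t|^2+p_2|v|^2+p_3|w|^2+q_1\IP{t,v}+q_2\IP{t,w}+q_3\IP{v,w},\\
\{q_1,q_2,q_3\}_i&=q_1\,\gw_i(t,v)+q_2\,\gw_i(t,w)+q_3\,\gw_i(v,w).
\end{align*}
The Cauchy-Schwarz inequality gives $|U|^2\leq(1+\frac13C^2)n$, and therefore
\begin{equation}\label{e:m}
m:=n-\tfrac34|U|^2\geq\tfrac14un .
\end{equation}

\section{Proof of Theorem \ref{t:main}}

In the setting of \S\ref{s:prim}, define an $E$-valued one-form, a one-form and a two-form by
\[
\beta=x\times\N x+y\times\N y,\qquad\vartheta=\IP{x,\N y}-\IP{y,\N x},\qquad\kappa=\IP{\N x\wedge\N y}.
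\]
All three are unchanged by constant rotations of $(x,y)$. Set
\begin{equation}\label{e:Psi}
\Psi=\tfrac12\IP{\Omega\wedge\beta}+\vartheta\wedge\kappa+\tfrac12*d|z|^2,\qquad d\Psi=\cI\vol.
\end{equation}
The three-form $\Psi$ is smooth and is canonically determined by $(h,J,\alpha)$. If $x$ and $y$ are constant multiples of one form, only its first term survives, and we are in the situation of \cite{ADM,Sek}. The theorem will follow from a local estimate.

\begin{prop}\label{p:key}
There is a universal constant $\Lambda>0$ such that every solution of \eqref{e:surface} satisfies
\[
|B|^2+n^2+|z|^2\leq\Lambda\,\cI,\qquad|\Psi|\leq\Lambda\,\cI^{3/4}.
\]
\end{prop}

We first compute $\cI$ in the frame of \S\ref{s:frame}, and then estimate its terms one at a time. The frame is used only at the chosen point and is never differentiated.

\subsection{Curvature identities}

Introduce the two-forms
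\begin{equation}\label{e:mu}
\begin{gathered}
\mu_1=c\,(I_3Z\wedge I_2X+T\wedge I_1Y),\qquad
\mu_2=s\,(T\wedge I_2X-I_3Z\wedge I_1Y),\\
\mu_3=-S\,I_2X\wedge I_1Y,
\end{gathered}
\end{equation}
and the matrix $\mu_{ij}=\gw_j\wedge\mu_i$. For a symmetric endomorphism $B$ of $E$, let
\[
Q(B)=s^2|B\gw_1|^2+c^2|B\gw_2|^2+|B\gw_3|^2,\qquad \IP{B,\mu}=\sum B_{ij}\mu_{ij}.
\]

\begin{lemma}\label{l:formula}
We have
\begin{equation}\label{e:I}
\cI=Q(B)-\IP{B,\mu}+2\kappa\wedge\kappa+L+\tfrac12u,
\end{equation}
where
\[
L=|cY-sX|^2+C^2|T|^2-S\IP{T,Z}-c^2\mu_{11}-s^2\mu_{22}-\gw_0\wedge(x_1\mu_1+x_2\mu_2).
\]
\end{lemma}

\begin{proof}
Since $d^\N\N\psi=\Omega\times\psi$ for sections $\psi$ of $E$,
\begin{gather*}
d^\N\beta=(1-P)\Omega+2\sum_{\rm cyclic}(\xi_2\wedge\xi_3+\zeta_2\wedge\zeta_3)\otimes\gw_1,\\
d\vartheta=2\kappa-2\IP{z,\Omega},\qquad d\kappa=\IP{\Omega\wedge\N z}.
\end{gather*}
Together with the Bianchi identity $d^\N\Omega=0$, this shows that the derivative of the first two terms of $\Psi$ is
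\[
\tfrac12\IP{\Omega\wedge(1-P)\Omega}+2\kappa\wedge\kappa
+\sum_{\rm cyclic}\Omega_1\wedge\big(\xi_2\wedge\xi_3+\zeta_2\wedge\zeta_3-2z_1\kappa-\vartheta\wedge(\N z)_1\big).
\]
Lemma \ref{l:frame} gives
\begin{equation}\label{e:kappa}
\vartheta=c\zeta_1-s\xi_2=I_3U,\qquad\kappa=I_3Z\wedge T+I_2X\wedge I_1Y,\qquad \N z=(-s\xi_3,\,-c\zeta_3,\,CT).
\end{equation}
On substitution the terms containing $U$ cancel, and the cyclic sum becomes $\sum\Omega_i\wedge\mu_i$. By Lemma \ref{l:basic}(2), \eqref{e:wedge} and $s^2x_1^2+c^2x_2^2=\frac14u$, the derivative above equals
\[
Q(A)-\tfrac14u+2\kappa\wedge\kappa-\IP{A,\mu}-\gw_0\wedge(x_1\mu_1+x_2\mu_2).
\]

For the last term of $\Psi$, we use $Ax\times y+x\times Ay=(\tr A-A)z$ and Lemma \ref{l:basic}(3) to get $\Delta z=2(1+A)z+2\sum_k\N_{e_k}x\times\N_{e_k}y$, where $\{e_k\}$ is an orthonormal tangent frame. Hence
\begin{align*}
\tfrac12\Delta|z|^2&=|\N z|^2+\tfrac12u(1+A_{33})+S\big(\IP{\xi_1,\zeta_2}-\IP{\xi_2,\zeta_1}\big)\\
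&=|cY-sX|^2+C^2|T|^2-S\IP{T,Z}+\tfrac12u(1+B_{33}).
\end{align*}
Finally $Q(A)=Q(P+B)=\frac14u-\frac12uB_{33}+Q(B)$, because $B$ is trace-free. Adding the two contributions gives \eqref{e:I}.
\end{proof}

\begin{lemma}\label{l:mu}
With $\kappa_3=\gw_3\wedge\kappa$, we have
\begin{align*}
\mu_{11}+\mu_{22}&=[u-2,\,-1,\,0;\ 2S,\,2C,\,0],\\
\mu_{11}-\mu_{22}&=[-2C,\,-C,\,0;\ -SC,\,2+u,\,S],\\
2\mu_{33}&=[u,\,u,\,-u;\ -2S,\,0,\,2SC],\\
2S\kappa_3&=[-5u,\,-u,\,u;\ -2S,\,0,\,-2SC],\\
\mu_{12}+\mu_{21}&=\{SC,\,-2-u,\,-S\}_3,\\
\mu_{13}+\mu_{31}&=c\,\{s(3+2s^2),\,2c(1+s^2),\,-3s\}_2,\\
\mu_{23}+\mu_{32}&=-s\,\{c(3+2c^2),\,-2s(1+c^2),\,3c\}_1.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{e:wedge} and the quaternion relations,
\begin{align*}
\mu_{11}&=c\big(\IP{T,Y}-\IP{Z,X}\big),&\mu_{22}&=s\big(\IP{T,X}-\IP{Z,Y}\big),\\
\mu_{33}&=S\IP{X,Y},&\kappa_3&=-\IP{Z,T}-\IP{X,Y},\\
\mu_{12}&=c\big(\gw_3(Z,X)-\gw_3(T,Y)\big),&\mu_{21}&=s\big(\gw_3(T,X)-\gw_3(Z,Y)\big),\\
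\mu_{13}&=c\big(\gw_2(Z,X)+\gw_2(T,Y)\big),&\mu_{31}&=-S\,\gw_2(X,Y),\\
\mu_{23}&=-s\big(\gw_1(T,X)+\gw_1(Z,Y)\big),&\mu_{32}&=-S\,\gw_1(X,Y).
\end{align*}
Now substitute the expressions for $T,Z,X,Y$ from Lemma \ref{l:frame}.
\end{proof}

\subsection{Pointwise estimates}\label{s:est}

We begin with the quartic term in \eqref{e:I}. The argument is a variant of the refined Kato inequality for harmonic two-forms in dimension four (cf.\ \cite{Seaman}).

\begin{lemma}\label{l:quartic}
$2\kappa\wedge\kappa\geq\kappa_3^2-nm$.
\end{lemma}

\begin{proof}
Write $\kappa=\frac12\sum\kappa_i\gw_i+\frac12k\,h(J'\cdot,\cdot)$, where $J'$ is an orthogonal complex structure commuting with the $I_i$. Then $k=\sum\IP{J'\xi_i,\zeta_i}$ and $2\kappa\wedge\kappa=\sum\kappa_i^2-k^2$. It suffices to prove $k^2\leq nm$.

On triples of vectors define $D(\psi_1,\psi_2,\psi_3)=\sum I_i\psi_i$, so that $DD^*=3$. Consider the triples
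\[
\psi^\pm_i=\zeta_i\pm J'\xi_i,\qquad\chi^\pm=(c\vartheta,\,\mp sJ'\vartheta,\,0).
\]
By \eqref{e:constraints}, $D\psi^\pm=0$ and $c\psi_1^\pm\pm sJ'\psi_2^\pm=\vartheta$. Thus
\[
\IP{\chi^\pm,\psi^\pm}=|\vartheta|^2,\qquad|\psi^\pm|^2=2(n\pm k).
\]
In particular $|k|\leq n$, which settles the case $\vartheta=0$. Otherwise define $\gamma$ by $S\IP{I_1\vartheta,I_2J'\vartheta}=3\gamma|\vartheta|^2$. The projection of $\chi^\pm$ to $\ker D$ has squared norm
\[
|\chi^\pm|^2-\tfrac13|D\chi^\pm|^2=(\tfrac23\pm\gamma)|\vartheta|^2.
\]
The Cauchy-Schwarz inequality gives $|\vartheta|^2\leq2(\frac23\pm\gamma)(n\pm k)$. Multiply by $n\mp k$ and add the two inequalities. The result is $2n|\vartheta|^2\leq\frac83(n^2-k^2)$, which is the claim since $|\vartheta|=|U|$.
\end{proof}

Next we estimate the terms which contain the curvature.

\begin{lemma}\label{l:curv}
$Q(B)-\IP{B,\mu}\geq\frac43bm+\frac14u(1+u)n+\frac1{144}n^2$.
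\end{lemma}

\begin{proof}
If $b=0$, then $n=0$ by \eqref{e:b} and the claim is trivial. Assume $b>0$. Write the diagonal of $B$ as $(a+\delta,\,a-\delta,\,-2a)$. Then $b=a+C\delta$, and
\[
Q(B)=5a^2-2Ca\delta+\delta^2+Q',\qquad Q'=B_{12}^2+(1+s^2)B_{13}^2+(1+c^2)B_{23}^2.
\]
Substituting $a=b-C\delta$ and minimizing in $\delta$, we find
\begin{equation}\label{e:Qlow}
Q(B)\geq5b^2-12Cb\delta+(8-7u)\delta^2\geq\frac{4+u}{8-7u}\,b^2\geq\frac{1+u}2\,b^2 .
\end{equation}

Keep $B$ fixed, and regard $\mathcal N=\IP{B,\mu}+b\,(n-|U|^2)$ as a quadratic form in $(t,v,w)$. Since $n-|U|^2=[2+u,1,0;0,-2C,0]$, Lemma \ref{l:mu} gives
\[
\mathcal N=[ub,\,-ua,\,ua;\ S(4a-C\delta),\,3u\delta,\,S(\delta-2Ca)]+\sum_{i<j}B_{ij}(\mu_{ij}+\mu_{ji}).
\]
In the variables $(\sqrt3\,t,v,w)$, whose squared norm is $n$, this form is represented by a Hermitian $3\times3$ matrix with entries in the quaternion algebra spanned by $1,I_1,I_2,I_3$. Such a matrix has three real eigenvalues. Let $\lambda$ be the largest, and let $\sigma$ be the Frobenius norm of the trace-free part. The trace is $\frac13ub$, so
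\begin{equation}\label{e:lambda}
\mathcal N\leq\lambda n,\qquad\lambda\leq\tfrac19ub+\sqrt{\tfrac23}\,\sigma .
\end{equation}

We compute $\sigma$. The diagonal entries contribute $\frac2{27}u^2b^2+2u^2a^2$ to $\sigma^2$. Each of the four triples $(q_1,q_2,q_3)$ of mixed coefficients contributes $\frac16(q_1^2+q_2^2+3q_3^2)$. There are no cross terms, because the four triples multiply different elements of the basis $1,I_1,I_2,I_3$. This yields
\begin{align*}
\tfrac32\sigma^2={}&\tfrac19u^2b^2+u\big(7a^2-5Ca\delta+(1+2u)\delta^2\big)+(1+2u)B_{12}^2\\
&+c^2(1+10s^2+2s^4)B_{13}^2+s^2(1+10c^2+2c^4)B_{23}^2.
\end{align*}
We have $c^2(1+10s^2+2s^4)=(1+2u)(1+s^2)-s^4(8-6s^2)$, and the same identity holds with $c$ and $s$ exchanged. So the last three terms add up to at most $(1+2u)Q'$. By \eqref{e:lambda} and the arithmetic-geometric mean inequality,
\[
b\lambda\leq\frac u9\,b^2+\frac{1+3u}9\,b^2+\frac1{1+3u}\cdot\frac32\sigma^2 .
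\]
Consequently
\begin{align*}
(1+3u)\big(Q(B)-b\lambda-\tfrac13b^2\big)-\tfrac1{36}b^2
\geq{}&(5+8u)a^2-(2+u)Ca\delta+(1+2u-2u^2)\delta^2\\
&-\tfrac1{36}(17+64u+52u^2)b^2.
\end{align*}
With $a=b-C\delta$, the right side becomes
\[
\tfrac1{36}(163+224u-52u^2)\,b^2-(12+17u)\,Cb\delta+(8+4u-11u^2)\,\delta^2 .
\]
This quadratic form in $(b,\delta)$ is positive definite for $u\in[0,1]$. Indeed $8+4u-11u^2>0$, and $-9$ times the discriminant is
\begin{align*}
&(163+224u-52u^2)(8+4u-11u^2)-9(12+17u)^2(1-u)\\
&\qquad=8+68u-242u^2-71u^3+572u^4\\
&\qquad=u(125+143u)(1-2u)^2+u^3+(115u^2-57u+8),
\end{align*}
which is positive because $57^2<4\cdot115\cdot8$. As $1+3u\leq4$, we conclude that
\[
b\lambda\leq Q(B)-\big(\tfrac13+\tfrac1{144}\big)b^2.
\]
Therefore
\[
Q(B)-\IP{B,\mu}\geq Q(B)-\lambda n+b\,(n-|U|^2)\geq\frac{b-n}b\,Q(B)+\frac43bm+\frac1{144}bn.
\]
The lemma follows from \eqref{e:b} and \eqref{e:Qlow}.
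\end{proof}

The remaining term is of lower order.

\begin{lemma}\label{l:lower}
$L\geq S\kappa_3-\frac23um-\frac58un$.
\end{lemma}

\begin{proof}
Put
\[
e=\tfrac12\big(|T|^2+|Z|^2+|X|^2+|Y|^2\big)=n-\tfrac12|U|^2=\tfrac12[5+u,\,2,\,1;\ 0,\,-2C,\,0].
\]
With $p=cx_1$ and $q=sx_2$ we have $p^2+q^2\leq c^4$ and
\[
x_1\mu_1+x_2\mu_2=I_3Z\wedge(p\,\xi_3-q\,\zeta_3)+T\wedge(q\,\xi_3+p\,\zeta_3).
\]
Hence $|\gw_0\wedge(x_1\mu_1+x_2\mu_2)|\leq c^2e\leq e-\frac14ue$. By Lemmas \ref{l:frame} and \ref{l:mu}, the other terms of $L$ are given by
\begin{align*}
|cY-sX|^2+C^2|T|^2-S\IP{T,Z}&=[5-7u,\,0,\,1;\ -2S,\,-2C,\,0],\\
c^2\mu_{11}+s^2\mu_{22}&=\tfrac12[3u-4,\,u-2,\,0;\ S(1+u),\,C(4+u),\,SC].
\end{align*}
It follows that
\begin{align*}
L-\tfrac14ue&\geq\tfrac12[9-18u,\,-u,\,1;\ -S(5+u),\,-C(6+u),\,-SC]\\
&=S\kappa_3+\tfrac12\big|w-3Ct+\tfrac12SCv\big|^2-u\,[2,\,\tfrac18C^2,\,\tfrac12;\ 2S,\,\tfrac12C,\,0].
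\end{align*}
It remains to check that the form
\[
\tfrac58n+\tfrac23m+\tfrac14e-[2,\,\tfrac18,\,\tfrac12;\ 2S,\,\tfrac12C,\,0]
=[\tfrac{21}8S^2+2C^2,\,\tfrac{17}{12},\,\tfrac5{12};\ -2S,\,-\tfrac74C,\,0]
\]
is nonnegative. After completing the squares in $v$ and $w$, the coefficient of $|t|^2$ is $(\frac{21}8-\frac{12}{17})S^2+(2-\frac{147}{80})C^2>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Insert Lemmas \ref{l:quartic}, \ref{l:curv} and \ref{l:lower} into \eqref{e:I}. Since $b=n+\frac12u$, we obtain
\[
\cI\geq\tfrac13nm+\tfrac1{144}n^2-\tfrac18u(3-2u)n+\kappa_3^2+S\kappa_3+\tfrac12u.
\]
By \eqref{e:m} and $\kappa_3^2+S\kappa_3\geq-\frac14u$, this gives
\[
\cI\geq\frac{1+12u}{144}\,n^2-\frac{\sqrt u\,(3-2u)}8\,nS+\frac14S^2.
\]
For each $u\in[0,1]$ the right side is a positive definite quadratic form in $(n,S)$, because
\[
4(1+12u)-9u(3-2u)^2=4-33u+108u^2-36u^3\geq4-33u+72u^2>0.
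\]
By compactness of $[0,1]$ we get $n^2+S^2\leq\Lambda\cI$. Here and below $\Lambda$ is a universal constant which may change from line to line.

Since $c^2\geq\frac12$ and $B$ is symmetric and trace-free, $|B|^2\leq\Lambda Q(B)$. By \eqref{e:I} and Lemma \ref{l:lower},
\[
Q(B)\leq\cI+\Lambda\big(|B|n+n^2+Sn\big).
\]
Hence $|B|^2\leq\Lambda\cI$, and the first estimate is proved.

For the second, note that $\beta=(s\zeta_3,\,-c\xi_3,\,c\xi_2-s\zeta_1)$ and $s\leq S$. By Lemma \ref{l:basic}(2), $|\Omega_1|\leq\Lambda(1+|B|)$ and $|\Omega_2|+|\Omega_3|\leq\Lambda(S+|B|)$. So \eqref{e:Psi} gives $|\Psi|\leq\Lambda(|B|+S+n)\sqrt n\leq\Lambda\cI^{3/4}$.
\end{proof}

\subsection{Vanishing of the Bismut curvature}

\begin{proof}[Proof of Theorem \ref{t:main}]
A Bismut-flat BHE metric is generalized Einstein. Conversely, let $M$ be complete and generalized Einstein, and apply Proposition \ref{p:red} with $f=0$. The construction \eqref{e:Psi} on the local leaf spaces defines a basic three-form $\Psi$ and a basic function $\cI\geq0$ on $M$. We claim that $\cI=0$.

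Basic five-forms vanish, so for every basic function $\varphi$,
\begin{equation}\label{e:stokes}
d\big(\varphi^4\,\Psi\wedge\eta\wedge J\eta\big)=\big(\varphi^4\cI\vol+4\varphi^3d\varphi\wedge\Psi\big)\wedge\eta\wedge J\eta.
\end{equation}
Moreover $\vol\wedge\eta\wedge J\eta$ is a nonzero constant multiple of $dV_g$. If $M$ is compact, the claim follows by integrating \eqref{e:stokes} with $\varphi=1$.

In general, let $G$ be the closure in the isometry group of the flows of $V$ and $JV$. It is a connected abelian Lie group $T^k\times\mathbb R^l$, which acts properly and preserves $J$, $V$ and $JV$. The lattice $\mathbb Z^l$ is torsion-free, so it acts freely. As the claim is local, we may divide by this lattice and assume that $G$ is compact. Let $r$ be the distance to a fixed $G$-orbit. It is a proper basic Lipschitz function.

The leaves are minimal, being spanned by orthogonal Killing fields of unit length. So wherever $r$ is smooth, $\Delta r$ equals the Laplacian of $r$ for the four-dimensional metric $g^T$. This metric has nonnegative Ricci curvature, since $\rho=\gw_0+x$ and $|x|\leq1$. The Bochner formula on local leaf spaces gives $\partial_r\Delta r\leq-\frac13(\Delta r)^2$ along minimizing geodesics from the orbit, and hence $\Delta r\leq3/r$ before the cut locus. Integration in normal polar coordinates shows that $\{r\leq R\}$ has volume $O(R^4)$ as $R\to\infty$.

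Let $\varphi$ be equal to $1$ on $\{r\leq R\}$, to $2-\log r/\log R$ on $\{R\leq r\leq R^2\}$, and to $0$ elsewhere. By \eqref{e:stokes} and Proposition \ref{p:key},
\[
\int_M\varphi^4\cI\,dV_g\leq\Lambda\int_M\varphi^3\cI^{3/4}|d\varphi|\,dV_g.
\]
H\"older's inequality and the volume bound now give
\[
\int_M\varphi^4\cI\,dV_g\leq\Lambda\int_M|d\varphi|^4\,dV_g=O\big((\log R)^{-3}\big).
\]
Letting $R\to\infty$ proves the claim.

By Proposition \ref{p:key}, $n$, $z$ and $B$ vanish. From $n=0$, the forms $\rho$ and $\alpha$ are transversally parallel. From $z=0$, they commute. From $B=0$, Lemma \ref{l:basic}(1) and $g^T=2h$, we get $\Rm^{g^T}=-\rho\otimes\rho-\alpha\otimes\alpha$. Thus $M$ is Bismut-flat by Proposition \ref{p:red}(3).

Suppose finally that $M$ is compact. Conditions (1)--(3) are equivalent by \cite[Theorem 1.1(2)]{ABLS}. By \eqref{e:soliton}, condition (1) holds exactly when $M$ is generalized Einstein, hence exactly when $M$ is Bismut-flat. By the classification of Wang, Yang and Zheng \cite{WYZ}, the compact non-K\"ahler Bismut-flat threefolds are those described in (4).
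\end{proof}

The same argument applies directly to K\"ahler surfaces.

\begin{cor}\label{c:surface}
Let $N$ be a complete connected K\"ahler surface of constant positive scalar curvature, with Ricci form $\rho$. Suppose that $\rho\wedge\rho+\alpha\wedge\alpha=0$ for a closed primitive real $(1,1)$-form $\alpha$. Then $\rho$ and $\alpha$ are parallel, and $N$ is covered by $\mathbb{CP}^1\times\mathbb{CP}^1$ or $\mathbb{CP}^1\times\mathbb C$ with a product of constant curvature metrics.
\end{cor}

\begin{proof}
Scale the metric so that \eqref{e:surface} holds. The Ricci curvature is nonnegative, so balls of radius $R$ have volume $O(R^4)$. The cutoff argument above gives $\cI=0$. Hence $x$ and $y$ are constant multiples of a parallel unit section $\gw_1$ of $E$. The parallel involution $JI_1$ splits the universal cover into two complex curves, whose Gauss curvatures are the constants $1\pm|x|\geq0$.
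\end{proof}

\section{Proof of Corollary \ref{c:main}}

By Theorem \ref{t:main}, item (1) reduces to showing that $f$ is constant. When $|H|$ or the scalar curvature is constant this step is known \cite{IS,Pap}, and we repeat the short argument.

\begin{proof}[Proof of Corollary \ref{c:main}]
The trace of \eqref{e:soliton} and the dilaton equation \cite[Proposition 4.33]{GRF} are
\[
{\rm Scal}(g)-\tfrac14|H|^2+\Delta f=0,\qquad\tfrac16|H|^2+\Delta f-|\N f|^2={\rm const}.
\]
If $|H|$ or ${\rm Scal}(g)$ is constant, then $\Delta f-k|\N f|^2$ is constant, with $k=1$ or $k=\frac35$ respectively. Evaluating at a maximum and at a minimum of $f$ shows that the constant is zero. Thus $e^{-kf}$ is harmonic, and $f$ is constant. If $|\theta|^2=1+|\N f|^2$ is constant, evaluating at a critical point of $f$ gives $\N f\equiv0$.

Now suppose that $d^*H=0$. By \eqref{e:soliton} and Proposition \ref{p:red}(2), $i_{\N f}\alpha=i_{\N f}\rho=0$. Hence $\alpha\wedge\alpha=\rho\wedge\rho=0$ wherever $\N f\neq0$. By \eqref{e:box}, $e^f$ is transversally harmonic on the closure of that set, and it is locally constant on the complement of the closure. The strong maximum principle shows that $f$ is constant. This proves (1).

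For (2), suppose that $f$ is constant. Then $M$ is one of the quotients in Theorem \ref{t:main}(4), and these have $h^{1,1}_{\rm BC}=2$ by \cite[Corollary 1.2(1)]{ABLS}.
\end{proof}

\end{document}
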